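# The speed of acid-mediated tumour invasion: classification of fronts and spreading in the Gatenby–Gawlinski model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the invasion fronts of the complete three-component Gatenby–Gawlinski model, for all parameter values. There is a minimal speed $c_*>0$, and there is exactly one front for each $c\ge c_*$. The minimal front is not sharp: its tail is doubly exponential. We also prove global well-posedness for smooth data with healthy tissue at carrying capacity, where tumour diffusion degenerates. In every dimension, localized tumours spread at a positive speed, which tends to $2\sqrt{r\min(1,d/2)}$ when the acid diffuses fast. The classification rests on a comparison principle that appears when length is replaced by tumour-free volume.

## 1. Introduction

Let $a,b,d,r>0$ and $f(v)=rv(1-v)$. We study

$$U_t=U(1-U-dW),\qquad V_t=\nabla\cdot(\varphi(U)\nabla V)+f(V),\qquad W_t=a\Delta W+b(V-W).\tag{1}$$

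Here $U,V,W$ are the densities of healthy tissue, tumour and acid. The function $\varphi\in C^1[0,1]$ is strictly decreasing, with $\varphi(1)=0$. The model of Gatenby and Gawlinski [GG] is the case $\varphi(U)=1-U$. The ratio $a$ of acid to tumour diffusivity is of order $10^4$ in applications.

Travelling waves in $\xi=x-ct$ solve

$$cU'=U(U+dW-1),\qquad(\varphi(U)V')'+cV'+f(V)=0,\qquad aW''+cW'+b(V-W)=0.\tag{2}$$

A **front** of speed $c\in\mathbb R$ is a continuous distributional solution $(U,V,W):\mathbb R\to[0,1]^3$ with $V(-\infty)=1$ and $(U,V,W)(+\infty)=(1,0,0)$. To allow sharp fronts, we require only that $V$ be locally absolutely continuous on $\{U<1\}$ and that $\varphi(U)V'$, extended by zero, be locally integrable.

### Previous results

- For large $a$, Fasano, Herrero and Rodrigo [FHR] found fronts by matched asymptotics. Davis, van Heijster, Marangell and Rodrigo [DHMR] constructed them by geometric singular perturbation theory. The inner equation for their slow waves is a Fisher–KPP equation with diffusivity $\min(1,d/2)$.
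- Gallay and Mascia [GM] treated the reduced model $W=V$, which has a unique front for every $c>0$. They left open the fronts of the complete model, its well-posedness when $U$ reaches $1$, and the question of speed selection. For the complete model they predicted a positive minimal speed, with a sharp front when $d>1$ [GM, §4].
- Chen and Qi (2025, as reported in [CGLW]) proved existence and uniqueness for $\varphi=1-U$, $a=b=r=1$, $d<1$ and $c>2\sqrt d$.
- Cao, Griette, Li and Wang [CGLW] proved existence for $\varphi'<0$, $d>1$ and $c\ge2\sqrt{r\varphi(0)}$.
- Global solutions on bounded domains were obtained in [MMS, TT] for data with $U_0<1$.

By Theorems 1 and 2 below, neither of these two speed ranges contains the minimal speed.

### New results

**Theorem 1 (classification).** For all $a,b,d,r$ and $\varphi$, there is $c_*\in(0,2\sqrt{r\varphi(0)})$ with the following properties.

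1. A front of speed $c$ exists if and only if $c\ge c_*$. It is unique up to translation.
2. Every front is classical, with $0<U,V,W<1$, $U'>0$, $V'<0$ and $W'<0$. It tends to $((1-d)_+,1,1)$ at $-\infty$.
3. If $c>c_*$, then $V\sim Be^{-r\xi/c}$ at $+\infty$ for some $B>0$. If $c=c_*$, then $V$ decays faster than every exponential. For $c=c_*$ and $\varphi=1-U$,
$$\log(1/V)\sim Be^{\kappa\xi},\qquad B>0,\quad\kappa=\frac{c_*+\sqrt{c_*^2+4ab}}{2a}.$$

This confirms the predicted minimal speed and disproves the predicted sharpness.

In the next two theorems, $\varphi=1-U$ and
$$\delta=\min(1,d/2),\qquad c_\infty=2\sqrt{r\delta}.$$

**Theorem 2 (the minimal speed).**

1. The speed $c_*$ is nondecreasing in $d$ and $r$, and $c_*<c_\infty$ for all parameters.
2. As $a\to\infty$ with $b,d,r$ fixed, $c_*\to c_\infty$.
3. As $\min(a,a/b)\to0$ with $d,r$ fixed, $c_*\to0$.

Part 3 includes the limit $b\to\infty$ that produces the reduced model of [GM].

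**Theorem 3 (the Cauchy problem).** Let $U_0,V_0,W_0:\mathbb R^N\to[0,1]$ be smooth, with all derivatives bounded.

1. System (1) has a unique global solution with values in $[0,1]^3$ whose derivatives are bounded on every strip $\mathbb R^N\times[0,T]$.
2. There are $0<c_-\le c_+\le2\sqrt r$, depending only on $a,b,d,r,N$, with the following property. If $V_0\not\equiv0$ and $1-U_0,V_0,W_0$ have compact support, then, as $t\to\infty$,
$$\inf_{|x|\le ct}V\to1\quad(0<c<c_-),\qquad\int_{|x|\ge ct}V\,dx\to0\quad(c>c_+).$$
Moreover, $c_\pm\to c_\infty$ as $a\to\infty$.
3. Let $N=1$ and $V_0=0$ for large $x$. Suppose that $X\in C^1$, $X'(t)\to c$, and $(U,V)(X(t)+\cdot,t)$ converges uniformly on $[0,\infty)$ to the first two components of a front of speed $c$. Then $c=c_*$.

Part 3 is conditional. We do not prove convergence to a front, nor that $c_\pm=c_*$ for fixed $a$.

### Method

Ordinary sliding [BN] is obstructed by the non-monotonicity of $f$ and by the nonlocal dependence of the diffusivity on $V$. We slide instead in the coordinate
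$$\theta=\int_{-\infty}^{\xi}(1-V).$$
The growth term becomes linear, since $f(V)\,d\xi=rV\,d\theta$. The map from tumour profile to diffusivity turns out to preserve order in this coordinate. Together these facts give the comparison principle of Section 3.

The fixed-point framework follows [CGLW], but we allow profiles that hit zero. The lower spreading bounds use Nash's logarithmic functional [N].

## 2. Reduction to the tumour profile

Let $\mathcal M$ be the set of nonincreasing $V:\mathbb R\to[0,1]$ with
$$\|V\|_*:=\|V-\mathbf 1_{(-\infty,0)}\|_{L^1}<\infty.$$
Put
$$\kappa=\frac{\sqrt{c^2+4ab}+c}{2a},\qquad\nu=\frac{\sqrt{c^2+4ab}-c}{2a}.$$
Thus $\kappa$ increases with $c$ and $\nu$ decreases. For $V\in\mathcal M$ and $c>0$, define

$$\begin{gathered}P(\xi)=\int_0^\infty\kappa e^{-\kappa s}V(\xi-s)\,ds,\qquad W(\xi)=\int_0^\infty\nu e^{-\nu s}P(\xi+s)\,ds,\\ \frac1{U(\xi)}=\int_0^\infty\exp\Big(-s+\frac dc\int_\xi^{\xi+cs}W\Big)ds,\qquad D=D_c[V]=\varphi(U).\end{gathered}\tag{3}$$

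Both $P$ and $W$ belong to $\mathcal M$, so the last integral converges. Differentiation gives

$$P'=\kappa(V-P),\qquad W'=\nu(W-P),\qquad cU'=U(U+dW-1).\tag{4}$$

The function $W$ is the unique bounded solution of the third equation in (2). The function $U$ is the unique solution of the first with $U(+\infty)=1$, because $1/U$ solves a linear equation whose nonzero homogeneous solutions are unbounded at $+\infty$.

Since $P$ is positive, nonincreasing and tends to zero, we have $W<P$ and $W'<0$. Formula (3) then gives $U'>0$, $U(-\infty)=(1-d)_+$, and

$$0<1-U<\min(1,dW).\tag{5}$$

In particular, $D$ is $C^1$, positive, decreasing and integrable at $+\infty$.

If $c_n\to c>0$ and $V_n\to V$ almost everywhere with $\|V_n\|_*$ bounded, then $D_{c_n}[V_n]\to D_c[V]$ pointwise by dominated convergence. By monotonicity, the convergence is locally uniform.

A **profile** is a continuous $V\in\mathcal M$ with $V<1$ which is $C^1$, with $V'<0$, on $\{V>0\}$. It is **truncated** if it vanishes somewhere. Write
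$$p=-DV',\qquad F(\xi)=\int_\xi^\infty f(V).$$
With $D=D_c[V]$, call $V$ a **subprofile** of speed $c$ if $p+F\ge cV$ on $\{V>0\}$, and a **superprofile** if $p+F\le cV$ there.

We will use the following observation.

**(M)** Let $D>0$ be $C^1$. Suppose that $V\not\equiv1$ solves
$$(DV')'+cV'+f(V)=0\tag{6}$$
on $(-\infty,\xi_0)$, with $0\le V\le1$ and $V(-\infty)=1$. Then $0<V<1$ and $V'<0$.

Indeed, ODE uniqueness gives $0<V<1$. Every critical point is then a strict local maximum. Such a point would be preceded by a local minimum, which is impossible.

**Lemma 4.** Every front has $c>0$ and satisfies Theorem 1(2). Its component $V$ is a positive profile, (3) holds, and $p+F=cV$.

*Proof.* The formula for $W$ is valid for every real $c$, so $W>0$. At a point where $U=1$, the first equation of (2) would give $0=dW$, since either $c=0$ or $U$ is $C^1$ with a maximum there. Thus $U<1$ everywhere.

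Now $(p-cV)'=f(V)\ge0$. Hence $p$ is continuous and has limits, possibly infinite, at $\pm\infty$. They vanish because $V$ is bounded and $|V'|\ge|p|/\varphi(0)$. Integration gives $p+F=cV$ and $c=\int f(V)>0$. The rest follows from (M) and the discussion above. ∎

## 3. The comparison principle

For a profile $V_i$, let $\xi_i(v)$ be its inverse on $(0,1)$. Set
$$\Theta_i(v)=\int_{-\infty}^{\xi_i(v)}(1-V_i),\qquad\Theta_i(1)=0.$$
This function is continuous on $(0,1]$, and $\Theta_i(v)-\xi_i(v)$ has a finite limit as $v\to0$.

**Proposition 5.** Let $V_1$ be a subprofile of speed $c_1$ and $V_2$ a superprofile of speed $c_2$, with $c_1\ge c_2>0$. If $\Theta_1-\Theta_2$ attains its supremum on $(0,1]$, then $c_1=c_2$ and $V_1$ is a translate of $V_2$.

*Proof.* Let the supremum $m\ge0$ be attained at $v_0$. Parametrize the quantities with index $1$ and $2$, respectively, by
$$\theta=\int_{-\infty}^\xi(1-V_1)\in(0,\infty),\qquad\theta=m+\int_{-\infty}^\xi(1-V_2)\in(m,\infty).$$
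Throughout the proof, functions are compared at equal $\theta$, and a dot denotes $d/d\theta$. By the choice of $m$,
$$V_1\le V_2\ \text{ on }(m,\infty),\qquad F_i(\theta)=r\int_\theta^\infty V_i.$$
Since $d\xi=d\theta/(1-V)$, profiles that agree in $\theta$ are translates in $\xi$.

**Case $v_0=1$.** Then $m=0$. Let $\xi\to-\infty$ in the two defining inequalities, using for $V_1$ a sequence along which $V_1'\to0$. We obtain
$$c_1\le r\int_0^\infty V_1\,d\theta\le r\int_0^\infty V_2\,d\theta\le c_2.$$
Hence $c_1=c_2$ and $V_1\equiv V_2$.

**Case $v_0<1$.** The graphs touch at $\theta_0=\Theta_1(v_0)>m$. Equations (4) become

$$-\dot P=\kappa\Big(1-\frac{1-P}{1-V}\Big),\qquad-\dot W=\nu\,\frac{P-W}{1-V},\qquad\frac{\dot U}{U}=\frac{U+dW-1}{c(1-V)}.\tag{7}$$

For a profile, $V<P<1$, $W<P$ and $U'>0$. Thus all three right-hand sides are positive. Also $\kappa_1\ge\kappa_2$ and $\nu_1\le\nu_2$. We make three successive comparisons on $(m,\infty)$.

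- Wherever $P_1>P_2$, the first equation shows that $P_1-P_2$ is strictly decreasing. Its limit at $m$ is nonpositive, because $P_2\to1$ there. Hence $P_1\le P_2$.
- Wherever $W_1>W_2$, the second equation shows that $W_1-W_2$ is strictly increasing. It tends to zero at $+\infty$. Hence $W_1\le W_2$.
- Wherever $U_1<U_2$, the third equation shows that $\log(U_2/U_1)$ is strictly increasing. It tends to zero at $+\infty$. Hence $U_1\ge U_2$, and so $D_1\le D_2$.

At $\theta_0$, the values and $\theta$-derivatives of $V_1,V_2$ agree. So do their $\xi$-derivatives. At that point,
$$c_1v_0\le D_1|V_1'|+F_1\le D_2|V_2'|+F_2\le c_2v_0.$$
Equality must hold throughout. Thus $c_1=c_2$, $V_1=V_2$ on $[\theta_0,\infty)$, and $U_1(\theta_0)=U_2(\theta_0)$.

Ordered $C^1$ functions have equal derivatives at a contact point. By (7), we get first $W_1(\theta_0)=W_2(\theta_0)$, and then $P_1(\theta_0)=P_2(\theta_0)$. The function $Q=P_2-P_1\ge0$ satisfies
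$$\dot Q+\frac{\kappa Q}{1-V_1}=\kappa(1-P_2)\Big(\frac1{1-V_2}-\frac1{1-V_1}\Big)\ge0.$$
Since $Q(\theta_0)=0$, both $Q$ and the right-hand side vanish on $(m,\theta_0]$. Hence $V_1=V_2$ on $(m,\infty)$. As $V_2(m+)=1$, this forces $m=0$. ∎

**Corollary 6.** Let $V_1$ be a subprofile and $V_2$ a superprofile, of speeds $c_1,c_2>0$. If $\xi_1(v)-\xi_2(v)\to-\infty$ as $v\to0$, then $c_1<c_2$. This applies when $V_1$ is truncated and $V_2$ is positive.

*Proof.* The supremum of $\Theta_1-\Theta_2$ is attained, and the profiles are not translates. ∎

## 4. A generalized solution at every speed

**Lemma 7.** Let $c>0$, and let $D$ be $C^1$ and nonincreasing, with $0<D\le\varphi(0)$. There is a unique profile $V$ with $V(0)=1/2$ solving (6) on $\{V>0\}$. It satisfies
$$\|V\|_*\le\frac2r\big(c+\sqrt{r\varphi(0)}\big).$$
On $\{V>0\}$, the quantity $j=p+F-cV$ is constant. It is zero if $V$ is positive, and positive if $V$ is truncated.

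If $c_n\to c$ and $D_n\to D$ locally uniformly within this class, then $V_n\to V$ pointwise, and $V_n'\to V'$ on $\{V>0\}$.

*Proof.* The constants $1/2$ and $1$ are a subsolution and a supersolution of (6). They give a solution on $[-n,0]$ with values in $[1/2,1]$, $V(-n)=1$ and $V(0)=1/2$. It has no interior local minimum, so it is nonincreasing. A subsequential limit as $n\to\infty$ solves (6) on $(-\infty,0]$.

For this limit, $p'=cV'+f(V)$ and $p\ge0$ give $\int_{-\infty}^0f(V)\le p(0)+c$. Consequently $V(-\infty)=1$ and $p(-\infty)=0$. This half-line solution is unique by the maximum principle, since $f$ is strictly decreasing on $[1/2,1]$.

Continue the solution to the right while $0<V<1$. By (M), it decreases. Since $(p^2/2)'\le-\varphi(0)f(V)V'$, we have $p^2\le r\varphi(0)$, so there is no blow-up. If $V$ reaches zero, extend it by zero. The norm bound follows from
$$\int_{-\infty}^\xi f(V)=p+c(1-V),\qquad|V-\mathbf 1_{(-\infty,0)}|\le\frac2r f(V).$$

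Equation (6) says that $j'=0$. If $V$ is positive, let $\xi\to\infty$ along a sequence with $V'\to0$ to get $j=0$. Otherwise, $j$ is the value of $p$ at the first zero of $V$. This is positive by ODE uniqueness.

Finally, the numbers $p_n(0)$ are bounded. Along any subsequence on which they converge, continuous dependence for
$$V'=-p/D,\qquad p'=-cp/D+f(V)$$
gives a nonincreasing limit solution on $(-\infty,0]$ with values in $[1/2,1]$. By the above, it equals $V$. Continuous dependence to the right, and transversality of a possible zero, finish the proof. ∎

Let $\mathcal T_cV$ be the profile of Lemma 7 for $D=D_c[V]$. The set $\{V\in\mathcal M:\|V\|_*\le M\}$ is convex, and is compact in $L^1(e^{-|\xi|}d\xi)$ by Helly's theorem and Fatou's lemma. For large $M$, the map $\mathcal T_c$ sends it continuously into itself. Schauder's theorem gives a fixed point, which we call a **$c$-solution**. We have proved:

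**(E)** For every $c>0$ there is a $c$-solution. Each one is either a front or a truncated subprofile. Every front with $V(0)=1/2$ is a $c$-solution.

**(C)** If $c_n\to c>0$, any sequence of $c_n$-solutions has a subsequence converging to a $c$-solution $V$. Along it, $(V_n,V_n',D_n)$ converges pointwise on $\{V>0\}$.

## 5. Tails and proof of Theorem 1

For a solution of (6), the ratio $\omega=p/V$ satisfies

$$D\omega'=-\omega(c-\omega)+rD(1-V).\tag{8}$$

Call a $c$-solution **flat** if, at some point $\xi_0$,

$$V>0,\qquad4rD<c^2,\qquad\omega<c-2rD/c.\tag{9}$$

A front that is not flat is **steep**.

**Lemma 8.** A flat $c$-solution is a front, and $V\sim Be^{-r\xi/c}$ with $B>0$. A steep front decays faster than every exponential and satisfies, for some $\alpha>0$,

$$\log\frac1{V(\xi)}=c\int_0^\xi\frac1D+O(\xi),\qquad1-U\sim\alpha e^{-\kappa\xi}\qquad(\xi\to+\infty).\tag{10}$$

*Proof.* Suppose (9) holds, and put $\omega_0=\max(\omega(\xi_0),c/2)<c$. Then $\omega_0(c-\omega_0)>rD(\xi_0)$. Since $D$ decreases, (8) gives $\omega\le\omega_0$ to the right of $\xi_0$. Thus $-V'/V\le\omega_0/D$, and $V$ never vanishes.

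For each $\varepsilon>0$, when $\xi$ is large, (8) gives $\omega'\le-1$ wherever $\omega\in[\varepsilon,\omega_0]$. Hence $\omega\to0$, and eventually $c\omega/2\le rD-D\omega'$. Since $D'\le0$, integration by parts gives $-\int_s^tD\omega'\le D(s)\omega(s)$. Therefore $\omega$ is integrable at $+\infty$. Finally, $F=(c-\omega)V$, so
$$-\frac{F'}F=\frac{r(1-V)}{c-\omega}=\frac rc+O(V+\omega).$$
The error is integrable, which proves the first assertion.

For a steep front, $c-2rD/c\le\omega<c$ for large $\xi$. Hence $-V'/V=c/D+O(1)\to\infty$. This gives the superexponential decay and the first formula in (10). By (3),
$$e^{\kappa\xi}P\to\alpha_0:=\kappa\int_{\mathbb R}e^{\kappa s}V(s)\,ds,\qquad e^{\kappa\xi}W\to\alpha_1:=\frac{\nu\alpha_0}{\nu+\kappa},\qquad e^{\kappa\xi}(1-U)\to\frac{d\alpha_1}{1+c\kappa}.\quad∎$$

**Lemma 9.** Let $V_1,V_2$ be fronts of speeds $c_1,c_2$.

1. If $c_1=c_2$, then $\xi_1(v)-\xi_2(v)$ has a limit in $[-\infty,\infty]$ as $v\to0$.
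2. If $V_1$ is steep, then $c_1\le c_2$.

*Proof.* If both fronts are flat and have the same speed, Lemma 8 gives a finite limit. If $V_1$ is steep and $V_2$ is flat, the limit is $-\infty$, and Corollary 6 gives $c_1<c_2$.

It remains to consider two steep fronts with $c_1\ge c_2$. Suppose first that $U_1\ge U_2$ near $+\infty$. For every $\varepsilon>0$, (10) gives
$$\log\frac{V_2(\xi)}{V_1(\xi+\varepsilon)}\ge\frac{c_1\varepsilon}{D_1(\xi)}-O(\xi)\to+\infty,$$
because $D_1=O(e^{-\kappa_1\xi})$. Therefore $\limsup_{v\to0}(\xi_1-\xi_2)\le0$.

If $c_1>c_2$, then $\kappa_1>\kappa_2$, so this conclusion holds for every translate of $V_1$. Thus $\xi_1-\xi_2\to-\infty$, contradicting Corollary 6.

If $c_1=c_2$, translate the fronts so that their constants $\alpha$ agree. The conclusion then applies after an arbitrarily small left shift of $V_1$, and also with the indices exchanged. Hence $\xi_1-\xi_2\to0$. ∎

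**Proof of Theorem 1.** Part 2 is Lemma 4.

*Uniqueness.* For two fronts of equal speed, $\Theta_1-\Theta_2$ has a limit at $0$ by Lemma 9. So either this function or its negative attains its supremum on $(0,1]$. Fronts are both subprofiles and superprofiles, and Proposition 5 applies.

*Large speeds.* If $c\ge2\sqrt{r\varphi(0)}$, every $c$-solution satisfies (9) near $-\infty$, since $D<\varphi(0)$ and $\omega(-\infty)=0$. It is therefore a flat front. Let $c_*$ be the infimum of all front speeds.

*Positivity of $c_*$.* For a front, $P\ge V$ and $P'\ge-\kappa P$ give
$$W(\xi+s)\ge\frac{\nu}{\nu+\kappa}e^{-\kappa s}V(\xi)\qquad(s\ge0).$$
Using $e^x\ge1+x$ in (3), we obtain
$$\frac1U\ge1+\beta V,\qquad\beta=\frac{d\nu}{(\nu+\kappa)(1+c\kappa)}.$$
Multiply $p'=cV'+f(V)$ by $p$ and integrate. Since $p\le cV$,
$$\frac{c^2}2\ge c\int p|V'|=\int Df(V)|V'|\ge\int_0^1\varphi\Big(\frac1{1+\beta v}\Big)f(v)\,dv.$$
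As $c\to0$, we have $\beta\to d/2$, and the last integral has a positive limit. Hence $c_*>0$.

*Speeds above $c_*$.* If $c>c_*$, a front of smaller speed exists. By Corollary 6 and Lemma 9, a $c$-solution is neither truncated nor steep. It is a flat front.

*The speed $c_*$.* Apply (C) to fronts with $c_n\downarrow c_*$. The limit satisfies $p\le c_*V$ on $\{V>0\}$, so it cannot reach zero with $j>0$. It is a front. By Corollary 6, every $c_*$-solution is then a front.

Now apply (C) to $c_n$-solutions with $c_n\uparrow c_*$. They are truncated, and their limit is the front of speed $c_*$. If it were flat, the strict inequalities (9) would hold for large $n$, contradicting Lemma 8. It is therefore steep. In particular, $c_*<2\sqrt{r\varphi(0)}$.

Part 3 follows from Lemma 8. ∎

Corollary 6 and (E) also give a two-sided test, analogous to the scalar variational principle of Hadeler and Rothe [HR]:

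**(T)** A positive superprofile of speed $c$ exists if and only if $c\ge c_*$. A truncated subprofile of speed $c>0$ exists if and only if $c<c_*$.

## 6. Proof of Theorem 2

From now on, $\varphi=1-U$. We can write $W(\xi)=\int k(s)V(\xi+s)\,ds$, where
$$k(s)=\frac{\kappa\nu}{\kappa+\nu}\begin{cases}e^{-\nu s},&s>0,\\e^{\kappa s},&s<0.\end{cases}$$

**Part 1.** For fixed $V$ and $c$, the function $D$ increases with $d$, and $F$ increases with $r$. A front is therefore a superprofile for smaller values of these parameters. Monotonicity follows from (T).

Take $V=(1+e^{\lambda\xi})^{-1}$ with $\lambda=\sqrt{r/\delta}$, and $c=c_\infty$. The function $V-1/2$ is odd, and $k(s)\ge k(-s)$ for $s>0$. Thus $W\le1/2$ on $[0,\infty)$, while $1-V\le1/2$ on $(-\infty,0]$. By (5), $D(1-V)\le\delta$ everywhere. Hence
$$\frac{p+F}V=\lambda D(1-V)+\frac r\lambda\le c_\infty.$$
Corollary 6, applied to the steep front and this superprofile, gives $c_*<c_\infty$.

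**Part 2.** Fix $0<D_0<\delta$ and $0<c<2\sqrt{rD_0}$. The profile $V$ of Lemma 7 with $D\equiv D_0$ is truncated. Otherwise we would have $0<\omega<c$, whereas (8) gives $\liminf_{\xi\to\infty}\omega'\ge r-c^2/(4D_0)>0$.

Translate its first zero to $0$, and keep $V$ and $c$ fixed. As $a\to\infty$, we have $\sup k\to0$ and $\int_{-\infty}^0k\to1/2$. Hence $W\to1/2$ pointwise. Fatou's lemma in (3) gives $\liminf D_c[V](0)\ge\delta$.

For large $a$, therefore, $D_c[V]\ge D_0$ on $(-\infty,0)$, and $V$ is a truncated subprofile. By (T), $c_*>c$. Letting $D_0\uparrow\delta$ and $c\uparrow c_\infty$ proves the claim.

**Part 3.** Fix $c>0$. For a profile, put $M(\xi)=\int_\xi^\infty V$. By (4),
$$D\le-\log U\le\frac dc\int_\xi^\infty W\le\frac dc\int_\xi^\infty P\le\frac dc\Big(M+\frac1\kappa\Big).$$
Let $\varepsilon=c^2/(8d)$, and define
$$g(m)=1-e^{-\tau-\tau^2},\qquad\tau=\varepsilon\log(1+m).$$
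Then $0<(1+m)g'(m)\le2\varepsilon$. Since $1-g$ is integrable and $g'(0)>0$, there is $C$ with $\int_0^m(1-g)\le Cg(m)$ for all $m\ge0$.

Set $\lambda=2rC/c$, solve $M'=-g(\lambda M)$ with $M(0)=1$, and put $V=g(\lambda M)$. This is a positive profile with $M=\int_\xi^\infty V$ and $-V'/V=\lambda g'(\lambda M)$. We obtain
$$\frac FV\le\frac{rC}\lambda=\frac c2,\qquad\frac pV\le\frac{2\varepsilon d}c\Big(1+\frac\lambda\kappa\Big).$$
It is a superprofile whenever $\kappa\ge\lambda$. Since $\kappa\ge\max(c/a,\sqrt{b/a})$, (T) gives $c_*\le c$ when $\min(a,a/b)$ is small. ∎

## 7. Global well-posedness

We prove Theorem 3(1). Write $D=1-U$, and let $\Gamma_t$ be the heat kernel. Then

$$D_t=(1-D)(dW-D),\qquad W(t)=e^{-bt}\Gamma_{at}*W_0+\int_0^tbe^{-bs}\,\Gamma_{as}*V(t-s)\,ds.\tag{11}$$

Replace the diffusivity in the $V$-equation by
$$\tilde D(x,t)=\varepsilon+1-U(x,(t-\varepsilon)_+).$$
On successive time intervals of length $\varepsilon$, solve first the uniformly parabolic scalar equation for $V$, then the equations for $W$ and $U$. This gives a global solution with values in $[0,1]^3$ and spatial derivatives bounded on finite time intervals.

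Fix $T$, and put $m_k(t)=e+\sup_{s\le t}\|V(s)\|_{C^k}$. Constants below are independent of $\varepsilon\in(0,1)$ and $t\le T$. Heat-kernel estimates give
$$\|W\|_{C^{k+1}}\le Cm_k,\qquad\|\nabla^2W\|_\infty\le C+C\int_0^t\min\big(s^{-1},m_1(t)s^{-1/2}\big)\,ds\le C\log m_1.$$
Differentiating the ODE for $U$ gives $\|\nabla U\|_\infty\le C$ and $\|\nabla^2U\|_\infty\le C\log m_1$. If $k\ge2$ and $m_{k-1}\le C$, it also gives $\|U\|_{C^k}\le C$ and $\|U\|_{C^{k+1}}\le Cm_k$.

We now use the Bernstein–Oleinik method. For $q=|\nabla^kV|^2$,
$$q_t-\nabla\cdot(\tilde D\nabla q)\le-2\tilde D|\nabla^{k+1}V|^2+C|\nabla^kV|\Big(\sum_{j=1}^{k+1}|\nabla^j\tilde D||\nabla^{k+2-j}V|+|\nabla^kf(V)|\Big).$$
Taylor's formula and $\tilde D\ge0$ give Glaeser's inequality $|\nabla\tilde D|^2\le2\|\nabla^2\tilde D\|_\infty\tilde D$. The term $j=1$ is thus absorbed by the negative term, at the cost of $C\|\nabla^2\tilde D\|_\infty q$. The maximum principle yields
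$$m_1(t)^2\le C+C\int_0^tm_1^2\log m_1,$$
so $m_1\le C$. Inductively it yields $m_k(t)^2\le C+C\int_0^tm_k^2$, so every $m_k$ is bounded. The equations bound the time derivative of each spatial derivative. Arzelà–Ascoli gives a smooth global solution as $\varepsilon\to0$.

For two solutions, denote their differences by $\hat U,\hat V$. By (11), $\|\hat U(t)\|_{C^1}\le C\sup_{s\le t}\|\hat V(s)\|_\infty$. The weak maximum principle, which allows degenerate diffusion, gives
$$\|\hat V(t)\|_\infty\le C\int_0^t\big(\|\hat V\|_\infty+\|\hat U\|_{C^1}\big).$$
Gronwall's lemma proves uniqueness. ∎

If $V_0\not\equiv0$, then (11) gives $W>0$ and $D>0$ for $t>0$. The strong maximum principle then gives $V>0$ for $t>0$.

**Local averages.** All balls below are closed. Let $\chi_L$ be the multiple of $(1-|x|^2/L^2)_+$ for which $\mu_L=\chi_L^2$ has integral one. Put $A_L=\mu_L*V$. Then

$$\int|\nabla\chi_L|^2=\frac{C_N}{L^2},\qquad|\Gamma_\tau*(V-A_L)|\le\frac{CL}{\sqrt\tau}.\tag{12}$$

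## 8. Upper spreading bounds and selection

**Lemma 10.** Let $n$ be a unit vector, $0<\lambda'<\lambda$ and $D_1,\eta>0$. Suppose that on $[t_0,t_1]$,
$$D\le D_1\ \text{ for }x\cdot n\ge X(t),\qquad\lambda'X'\ge D_1\lambda^2+r+\eta.$$
Set $I=\int e^{-2(\lambda-\lambda')|x|}dx$ and
$$Y(t)=\sup_y\ e^{2\lambda'(y\cdot n-X(t))}\int V^2e^{-2\lambda|x-y|}dx.$$
Then $Y(t)\le\max(Y(t_0),\lambda^2I/\eta)$. If $V(t_0)$ vanishes for $x\cdot n\ge X(t_0)$, then $Y(t_0)\le I$.

*Proof.* On $\{x\cdot n\le X\}$ we have $|x-y|\ge y\cdot n-X$. Hence the integral of $e^{-2\lambda|x-y|}$ over this half-space is at most $Ie^{-2\lambda'(y\cdot n-X)}$. This proves the last assertion.

Let $E_y$ be the integral in the definition of $Y$. Integration by parts, Young's inequality and $D\le1$ give
$$E_y'\le2\int(D\lambda^2+r)V^2e^{-2\lambda|x-y|}\le2(D_1\lambda^2+r)E_y+2\lambda^2Ie^{-2\lambda'(y\cdot n-X)}.$$
Thus $Z=e^{2\lambda'(y\cdot n-X)}E_y$ satisfies $Z'\le-2\eta Z+2\lambda^2I$. ∎

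**Upper bounds in Theorem 3(2).** Let $c_+$ be the infimum of the speeds for which the outer limit holds for all admissible data. Let $B_R$ contain the supports of $1-U_0,V_0,W_0$.

Given $D_1$ and $c>2\sqrt{rD_1}$, take $X=R+ct$, $\lambda=\sqrt{r/D_1}$, and $\lambda'$ close to $\lambda$. As long as $D\le D_1$ on $\{x\cdot n\ge X(t)\}$, Lemma 10 gives

$$A_1(y,t)\le Ce^{-\lambda'(y\cdot n-R-ct)},\tag{13}$$

with $C$ independent of $a$, $n$ and the data. If this holds for all $t$ and $n$, the mass outside $B_{c't}$ tends to zero for every $c'>c$. Taking $D_1=1$ gives $c_+\le2\sqrt r$, which suffices when $d\ge2$.

Now let $d/2<D_1<1$. While (13) holds, for $x\cdot n\ge X(t)$ and $0<s\le t$ we have
$$\big(\Gamma_{as}*A_1(t-s)\big)(x)\le\frac12+\frac C{\sqrt{as}}.$$
Indeed, the half-space $\{y\cdot n\le X(t)\}$ has Gaussian mass at most $1/2$. On its complement, use (13) and the bound $(4\pi as)^{-1/2}$ for the one-dimensional Gaussian density.

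The initial term in (11) is at most $e^{-bt}/2$. By (11) and (12), $W(x,t)\le\frac12+C\sqrt{b/a}$. The same bound holds at this $x$ at all earlier times, and $D(x,0)=0$. Therefore
$$D(x,t)\le d\Big(\frac12+C\sqrt{b/a}\Big).$$
For large $a$, this is strictly less than $D_1$. Since $D_t$ is bounded, a continuity argument shows that (13) holds for all time. Hence $\limsup_{a\to\infty}c_+\le c_\infty$. ∎

**Proof of Theorem 3(3).** Choose $\lambda>\lambda'>r/c$, and then $D_1>0$ with $c\lambda'>D_1\lambda^2+r$. For large $L$ and $t_0$, Lemma 10 applies on $[t_0,\infty)$ with $X+L$ in place of $X$.

The value $Y(t_0)$ is finite, by the same lemma on $[0,t_0]$ with $D_1=1$ and a sufficiently fast linear function in place of $X$. Letting $t\to\infty$, the limiting front satisfies $\int_y^{y+1}V^2\le Ce^{-2\lambda'y}$ for $y\ge0$. By Theorem 1(3), $c=c_*$. ∎

## 9. Lower spreading bounds

Let $c_-$ be the supremum of the speeds for which the inner limit holds for all admissible data. We first show that an occupied region stays occupied, however small the diffusivity is.

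**Lemma 11.** Let $\Phi(v)=\frac2\pi\int_0^v\sqrt{(1-u)/u}\,du$, a concave increasing bijection of $[0,1]$. There is $C_1=C_1(N,r)$ such that
$$\Phi(A_L(y,t'))\ge A_L(y,t)-C_1/L\qquad(t'\ge t).$$

*Proof.* Let $\rho$ be the probability density proportional to $e^{-\sqrt{2r}|x|}$. For $0<s<1$, define $\Phi_s$ like $\Phi$, with integrand $\sqrt{(1+s-u)/(u+s)}$. Then $\Phi_s''<0$ and $\Phi_s'/|\Phi_s''|\le2v(1-v)+2s$. Integration by parts, Young's inequality and $D\le1$ give
$$\partial_t\big(\rho*\Phi_s(V)\big)\ge\rho*\Big(\Phi_s'(V)f(V)-\frac r2\,\frac{\Phi_s'(V)^2}{|\Phi_s''(V)|}\Big)\ge-rs\max\Phi_s'\ge-C\sqrt s.$$
Letting $s\to0$, we find that $\rho*\Phi(V)$ is nondecreasing in time. So is $\mu_L*\rho*\Phi(V)$. Now use $\|\mu_L*\rho-\mu_L\|_1\le C/L$, together with $A_L\le\mu_L*\Phi(V)\le\Phi(A_L)$. ∎

For a Lipschitz path $\gamma$ and $t>0$, set
$$h(x,t)=\log V(\gamma(t)+x,t),\qquad G(t)=\int h\,\mu_L\le0,\qquad A(t)=A_L(\gamma(t),t).$$
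The equation for $\log V$ and Young's inequality give, for $0<\sigma\le1$,

$$G'\ge\int\big((1-\sigma)D|\nabla h|^2-|\gamma'||\nabla h|\big)\mu_L+r(1-A)-\frac{C_N}{\sigma L^2}.\tag{14}$$

We also use the weighted Poincaré inequality $\int(h-G)^2\mu_L\le C_L\int|\nabla h|^2\mu_L$; see [Mo].

**Lemma 12.** Fix $\sigma\in(0,1/4)$ and $\varepsilon\in(0,1/2]$. There is $L=L(\sigma,\varepsilon,r,N)$, and for each $D_0\in(0,1)$ a time $T=T(\sigma,\varepsilon,r,N,D_0)$, with the following properties.

1. For every $R$, there are $x_0,t_*$ such that $A_L\ge1-\varepsilon$ on $B_R(x_0)\times[t_*,\infty)$.
2. Let $t_0>1$ and $t_1\ge t_0+T$. Let $\gamma$ be a Lipschitz path on $[t_0-1,t_1]$, constant on $[t_1-T,t_1]$, with
$$|\gamma'|\le c_0:=2(1-2\sigma)\sqrt{rD_0}.$$
If $D\ge D_0$ on $B_L(\gamma(t))$ throughout, and $A\ge1/2$ on $[t_0-1,t_0]$, then $A(t_1)\ge1-\varepsilon$.

*Proof.* Put $\eta=C_N/(\sigma L^2)$. Choose $L$ so that
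$$\eta\le r\sigma/2,\qquad1-2\eta/r-C_1/L\ge\Phi(1-\varepsilon).$$
By Lemma 11, once $A_L(y,t)\ge1-2\eta/r$, we have $A_L(y,\cdot)\ge1-\varepsilon$ from then on.

(1) Apply (14) with $\gamma=0$, $\sigma=1$ and a much larger radius $L'$. Since $G\le0$, there is a time $t_*$ with $1-A_{L'}(0,t_*)\le2C_N/(rL'^2)$. The mean of $1-V(t_*)$ over $B_{L'/2}$ is then $O(L'^{-2})$.

Averaging over centres in $B_{L'/4}$, we find a ball $B_{R+L}(x_0)$ on which the mean is also $O(L'^{-2})$. For large $L'$, this gives $A_L(\cdot,t_*)\ge1-2\eta/r$ on $B_R(x_0)$.

(2) By (14) and the bound on $\gamma'$,
$$G'\ge\frac{\sigma D_0}{C_L}\int(h-G)^2\mu_L+r(2\sigma-A)-\eta.$$
If $A\le\sigma$, then $G'>0$. If $A\ge\sigma$, the set $\{h\ge\log(\sigma/2)\}$ has $\mu_L$-measure at least $\sigma/2$. Hence there are $\beta>0$ and $K\ge1/\beta$, depending only on $\sigma,L,r,N,D_0$, such that
$$G'\ge\beta G^2\quad\text{whenever }A\ge\sigma\text{ and }G\le-K.$$
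Integrating $(-1/G)'\ge\beta$ shows that $G$ cannot stay below $-K$ throughout $[t_0-1,t_0]$. Since $G'>0$ whenever $G\le-K$, we obtain $G\ge-K$ on $[t_0,t_1]$.

Take $T=K/\eta$. While the path rests, (14) gives $G'\ge r(1-A)-\eta$. The time average of $r(1-A)$ over $[t_1-T,t_1]$ is therefore at most $2\eta$. So $A\ge1-2\eta/r$ at some time in that interval. ∎

**Lemma 13.** In the setting of Lemma 12, let $0<c\le c_0$ and $R,S>0$. Put $\ell=L+c(T+S)$. Suppose that every solution has the following property:

**(A)** If $R'\ge R$, $t\ge S$ and $A_L\ge1-\varepsilon$ on $B_{R'}(x_0)\times[t-S,t]$, then $D(\cdot,t)>D_0$ on $B_{R'+\ell}(x_0)$.

Then $c_-\ge c$.

*Proof.* Take $x_0,t_*$ from Lemma 12(1), translate $x_0$ to $0$, and put $t_0=t_*+S+2$. By (A), $D>D_0$ on $B_{R+\ell}$ for $t\ge t_0-1$. We claim that

$$D>D_0\quad\text{on }B_{R+L+c(t-t_0)}\quad\text{for all }t\ge t_0.\tag{15}$$

Suppose that $t_1$ is the first time of failure. Let $t_0+T\le t\le t_1$ and $|y|\le R+c(t-t_0-T)$. Consider the path that rests until $t_0$ at the point of $B_R$ nearest to $y$, travels to $y$ at speed $c$, and then rests. Lemma 12(2) applies to it. Together with Lemma 12(1), this gives

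$$A_L\ge1-\varepsilon\quad\text{on }B_{R+c(t-t_0-T)_+}\tag{16}$$

for $t_*\le t\le t_1$. Apply (A) at $t_1$ with $R'=R+c(t_1-t_0-T-S)_+$. Since $R'+\ell\ge R+L+c(t_1-t_0)$, we get a contradiction. Thus (15) and (16) hold for all later times.

Fix $0<c'<c''<c$. In the region (15), $V$ solves a uniformly parabolic divergence-form equation with bounded potential $r(1-V)$. The interior Harnack inequality and Hölder estimate for such equations require no regularity of the coefficients [Mo, AS]. By Harnack and (16), $V\ge v_0>0$ on $B_{c''t}$ for large $t$.

Take $\lambda^2=rv_0/2$ and $E_y=\int(1-V)^2e^{-2\lambda|x-y|}dx$. As in Lemma 10,
$$E_y'\le2\int(\lambda^2-rV)(1-V)^2e^{-2\lambda|x-y|}\le-rv_0E_y+o(1)$$
on $[t-\sqrt t,t]$, uniformly for $|y|\le c't$, as $t\to\infty$. Hence $E_y(t)\to0$ uniformly for these $y$. The Hölder estimate gives $V\to1$ uniformly on $B_{c't}$. ∎

**End of the proof of Theorem 3(2).** It remains to verify (A) in two situations.

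*Arbitrary parameters.* Take $\sigma=1/8$, $\varepsilon=1/2$, $R=1$ and $S=2$. This fixes $L$. Suppose that $A_L(y,\cdot)\ge1/2$ on $[t-2,t]$ and $|x-y|\le L+1$. The part $s\in[1/2,1]$ of the integral in (11) gives $W(x,\cdot)\ge w_0>0$ on $[t-1,t]$. The ODE for $D$ then gives $D(x,t)>D_0$, for some $D_0>0$ depending only on the parameters.

This fixes $T$. Property (A) holds for $c=\min(c_0,1/(T+2))$, so $c_->0$.

*Large $a$.* Fix $0<D_0<\delta$ and $\sigma\in(0,1/4)$. Choose $w<1/2$ with $dw>D_0$. By the ODE in (11), there is $S_1$ such that $W(x,\cdot)\ge w$ on $[t-S_1,t]$ implies $D(x,t)>D_0$. Choose $\varepsilon$ and $S_2$ with
$$\tfrac12(1-\varepsilon)(1-e^{-bS_2})>w.$$
Take $S=S_1+S_2$, $c=c_0$ and $R=a$. The quantities $L,T,S,\ell$ do not depend on $a$.

Under the hypothesis of (A), equations (11) and (12) give, on $[t-S_1,t]$,
$$W(x,\cdot)\ge\int_0^{S_2}be^{-bs}\Big((1-\varepsilon)\big(\Gamma_{as}*\mathbf 1_{B_{R'}(x_0)}\big)(x)-\frac{CL}{\sqrt{as}}\Big)ds.$$
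If $x\in B_{R'+\ell}(x_0)$, then $B_{R'}(x_0)$ contains a ball of radius $a$ whose centre is within $a+\ell$ of $x$. The Gaussian mass of such a ball is smallest when that distance equals $a+\ell$. After rescaling by $\sqrt a$, this extreme ball converges to a half-space through $x$, so its mass tends to $1/2$.

Thus $W(x,\cdot)\ge w$ for all large $a$, uniformly in $R'$ and $x$, and (A) holds. Consequently
$$\liminf_{a\to\infty}c_-\ge2(1-2\sigma)\sqrt{rD_0}.$$
Let $\sigma\downarrow0$ and $D_0\uparrow\delta$. Since $c_-\le c_+$, the upper bound of Section 8 gives $c_\pm\to c_\infty$. ∎
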